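\documentclass[11pt]{amsart}
\usepackage{amssymb}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\C{{\mathbf C}}
\def\F{{\mathbf F}}
\def\H{{\mathrm H}}
\def\ST{{\mathbf S}}
\def\Sn{{\mathbf S}_n}
\def\An{{\mathbf A}_n}
\def\ba{{\mathbf a}}
\def\bb{{\mathbf b}}
\def\one{{\mathbf 1}}
\def\Gal{\mathrm{Gal}}
\def\End{\mathrm{End}}
\def\Aut{\mathrm{Aut}}
\def\Hom{\mathrm{Hom}}
\def\Hdg{\mathrm{Hdg}}
\def\hdg{\mathrm{hdg}}
\def\mt{\mathrm{mt}}
\def\Tr{\mathrm{Tr}}
\def\U{\mathrm{U}}
\def\SU{\mathrm{SU}}
\def\dd{\mathrm{d}}
\def\sL{\mathfrak{sl}}
\def\su{\mathfrak{su}}
\def\g{{\mathfrak g}}
\def\h{{\mathfrak h}}
\def\f{{\mathfrak f}}
\def\BB{{\mathcal B}}
\def\DD{{\mathcal D}}
\def\LL{{\mathcal L}}
\def\OO{{\mathcal O}}
\def\RR{{\mathcal R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
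\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title[Superelliptic jacobians with unequal exponents]{Hodge groups of
superelliptic jacobians with unequal exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

In what follows $K$ is a subfield of $\C$ and $f(x)\in K[x]$ is a monic
polynomial of degree $n\ge 5$ with distinct roots $\alpha_1,\dots,\alpha_n$. Its
Galois group $\Gal(f)$ over $K$ is regarded as a subgroup of $\Sn$. We fix a
prime power $q=p^r>2$ and a primitive $q$th root of unity $\zeta$, and put
$E=\Q(\zeta)$ and $G=(\Z/q\Z)^*$.

Every cyclic cover of the line of degree $q$ that is unramified outside the
$\alpha_i$ and $\infty$ is the smooth projective model of a curve
$$C_{\ba}:\ y^q=\prod_{i=1}^n (x-\alpha_i)^{a_i},\qquad
\ba=(a_1,\dots,a_n),\quad 0\le a_i<q.$$
Define $0\le a_\infty<q$ by $a_\infty\equiv-(a_1+\dots+a_n)\bmod q$. We always
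assume that at least five of the \emph{exponents} $a_1,\dots,a_n,a_\infty$ are
prime to $p$. Let $\delta$ be the automorphism $(x,y)\mapsto(x,\zeta y)$ and let
$$J_{\ba}=(\delta^{q/p}-1)J(C_{\ba})$$
be the new part of the jacobian; for $q=p$ it is the whole jacobian. The ring
$\Z[\zeta]$ acts on $J_{\ba}$ through $\delta$. The dimension $d$ of the
$E$-vector space $\H_1(J_{\ba},\Q)$ is the number of nonzero exponents minus
$2$, so $d\ge3$. By the Chevalley--Weil formula, for $k\in G$ the multiplicity
of the eigenvalue $\zeta^{-k}$ of $\delta^*$ in $\Omega^1(J_{\ba})$ is
$$n_k=\Big\{\frac{ka_1}{q}\Big\}+\dots+\Big\{\frac{ka_n}{q}\Big\}
+\Big\{\frac{ka_\infty}{q}\Big\}-1,$$
where $\{\cdot\}$ is the fractional part. We have $n_k+n_{-k}=d$.

The canonical polarization defines a Hermitian form on the $E$-vector space
$\H_1(J_{\ba},\Q)$, see \cite[p. 531]{Ribet}. Let $\U_{\ba}$ and $\SU_{\ba}$ be
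its unitary and special unitary groups, regarded as algebraic groups over $\Q$.
The Hodge group $\Hdg(J_{\ba})$ lies in $\U_{\ba}$, and there is a numerical
obstruction to equality. Let $\rho(\ba)$ be the number of odd characters $\psi$
of $G$ with $\sum_k\psi(k)n_k\ne0$, and call $\ba$ \emph{nondegenerate} if
$\rho(\ba)=\varphi(q)/2$. Wherever the branch points lie, the equality
$\Hdg(J_{\ba})=\U_{\ba}$ is possible only for nondegenerate $\ba$. A weaker
condition is that $\ba$ be \emph{primitive}, i.e., that no $c\ne1$ in $G$
satisfy $n_{ck}=n_k$ for all $k$.

Suppose that $\Gal(f)$ is $\Sn$ or $\An$. Earlier work deals with the curve
$y^q=f(x)$, i.e., with $\ba=(1,\dots,1)$. For $p\nmid n$, Zarhin \cite{ZarhinM}
proved that $\End(J_{\ba})=\Z[\zeta]$, and Xue and Zarhin \cite{Centers} found
the center of the Hodge group. In \cite[Theorem 0.1]{XZ} they proved that
$\Hdg(J_{\ba})=\U_{\ba}$ if $q<n<2q$, and also if $n>q$ and
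$n\not\equiv1\bmod q$, provided that $n\not\equiv q-1\bmod 2q$ when $p=2$. Xue
\cite{Xue} extended this to $n<q$. Garnek \cite{Garnek} proved the Hodge, Tate
and Mumford--Tate conjectures for $q=p$ and $K=\Q(\zeta)$, when $\Gal(f)$ is
doubly transitive and a suitable prime divides the discriminant of $f$ exactly
once.

These results rest on the simplicity of the Galois module of
$(1-\zeta)$-torsion points. When the exponents are unequal, the Galois group
permutes the curves $C_{\ba}$, and over their common field of definition that
module is trivial. We show that the hypothesis on $\Gal(f)$ still determines the
Hodge group. Call $\ba$ \emph{spread} if every residue class modulo $p$ contains
at most $n-p$ of the exponents $a_1,\dots,a_n$. For fixed $q$, the proportion of
vectors $\ba$ that are not spread decreases exponentially with $n$.

\begin{thm}
\label{main}
Let $\Gal(f)$ be $\Sn$ or $\An$, and let $S_f$ be the finite set of primes,
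depending only on $f$, that is provided by Lemma \ref{kummer}. Assume that we
are in one of the following cases.
\begin{itemize}
\item[(A)] The prime $p$ is odd, $n>4p$ and $\ba$ is spread. If $q\ne p$, we
also require that either $a_1\cdots a_n=0$, or $a_\infty=0$ and $p\nmid n$.
\item[(B)] $p\notin S_f$.
\item[(C)] $\ba=(1,\dots,1)$ and $p\nmid n$. (This vector is nondegenerate.)
\end{itemize}
Then $\Hdg(J_{\ba})=\U_{\ba}$ if and only if $\ba$ is nondegenerate.

More generally, if $\ba$ is primitive then $\End(J_{\ba})=\Z[\zeta]$, the group
$\Hdg(J_{\ba})$ contains $\SU_{\ba}$ and has center of dimension $\rho(\ba)$,
and the Mumford--Tate conjecture holds for $J_{\ba}$.
\end{thm}

The principal case is (A), in which nothing is required of $f$ beyond its
Galois group. Case (C) contains the theorems of \cite{XZ,Xue} for $n\ge5$,
without their congruence conditions. (For $n=4$ those conditions exclude
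nothing.) The invariant theory of unitary groups \cite[Theorem 0]{Ribet},
together with the theorems of Lefschetz and Faltings on divisor classes, gives
the following consequence.

\begin{cor}
In the situation of Theorem \ref{main}, let $\ba$ be nondegenerate. Then the
Hodge classes and the Tate classes on all powers of $J_{\ba}$ are polynomials in
divisor classes. Hence these powers satisfy the Hodge and Tate conjectures.
\end{cor}

\begin{ex}
Let $p$ be odd, $n>4p$ and $f=x^n-x-1$, which has Galois group $\Sn$ over $\Q$.
Let $g\in\C[x]$ be any monic divisor of $f$ with $p\le\deg g<(n-1)/2$. By
Theorem \ref{main} and Proposition \ref{fourier}, the jacobian of
$y^p=f(x)g(x)$ is simple and its Hodge group is the full unitary group.
\end{ex}

\begin{rem}
(i) In (A) it is not enough for $\Gal(f)$ to contain the stabilizer of $\ba$.
Take $f=g(g-1)$ with $g$ generic of degree $m$, so that
$\Gal(f)=\ST_m\times\ST_m$. For $p\ge5$ the curve $y^p=g(g-1)^2$ covers the
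curve $y^p=u(u-1)^2$, which has positive genus.

(ii) The theorem fails for every degree that is not a prime power. Let $b,c>1$
be coprime, $b\mid n$, $c\mid n-1$, and $f=x^n-\tau(x-1)^{n-1}$ with $\tau$
transcendental. Then $\Gal(f)=\Sn$ over $\Q(\tau)$. However, the functions
$u=x^{n/b}/y^c$ and $v=(x-1)^{(n-1)/c}/y^b$ map the curve $y^{bc}=f(x)$ onto
$u^b-\tau v^c=1$, and so the new part of its jacobian is not simple.

(iii) We do not know whether the conclusion holds for all $q$ and $\ba$. The
cases left open involve only the primes in $S_f$. If the second sentence of (A)
is dropped, we prove that the conclusion can fail only if $J_{\ba}$ has a factor
of CM type of dimension $\varphi(q)/2$ (Proposition \ref{dich}).
\end{rem}

Here is the plan of the paper. In Section \ref{AV} we state two results on the
$p$-adic Lie algebra of $J_{\ba}$ and deduce Theorem \ref{main} from them.
Section \ref{frac} deals with the numbers $n_k$. In Section \ref{braid} we show
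that a group of pro-$p$ braids that maps onto $\An$ must contain certain pure
braids with explicit leading terms. In Section \ref{tate} these braids are shown
to act irreducibly on the Tate module, up to a possible summand of rank one.
Section \ref{CM} excludes that summand for $q=p$, using differential forms in
characteristic $p$. The Lie algebra is identified in Section \ref{lie}.

\section{Abelian varieties and their $p$-adic Lie algebras}
\label{AV}

From now on $\Gal(f)\supset\An$. Since $\An$ is perfect, this remains true if we
replace $K$ by the field generated by $\zeta$ and the coefficients of $f$, which
we do. Put $L=K(\alpha_1,\dots,\alpha_n)$ and fix an embedding
$\bar K\subset\bar\Q_p\subset\C_p$. The algebra $E_p=E\otimes\Q_p$ is a field
with Galois group $G$ over $\Q_p$, ring of integers $\OO=\Z_p[\zeta]$ and
uniformizer $\lambda=\zeta-1$.

Let $J=J_{\ba}$, and let $\g$ be the Lie algebra of the image of
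$\Gal(\bar K/L)$ in $\Aut(V_p(J))$. It acts on the $d$-dimensional
$E_p$-vector space
$$V=\{\xi\in\Hom_{\Q_p}(V_p(J),E_p)\mid \delta^*\xi=\zeta^{-1}\xi\}.$$
For $k\in G$ put $V_k=V\otimes_{E_p}\C_p$, where $E_p$ is embedded by
$\zeta\mapsto\zeta^k$. Let $\hdg$ and $\su$ be the Lie algebras of $\Hdg(J)$ and
$\SU_{\ba}$, and let $\mt=\Q\oplus\hdg$ be that of the Mumford--Tate group. We
use three standard facts.
\begin{itemize}
\item $V_p(J)$ is semisimple under $\Gal(\bar K/L)$ and under $\g$, and the
centralizer of $\Gal(\bar K/L)$ is $\End_L(J)\otimes\Q_p$ \cite{Faltings}.
\item $\g\subset\mt\otimes\Q_p$ \cite{Deligne}. The Mumford--Tate conjecture
asserts equality, and its validity does not depend on the prime
\cite[Theorem 4.3]{LP}.
\item $\g\otimes\C_p$ contains an element $\f$ that acts on every $V_k$ as an
idempotent of rank $n_k$. This is the projector of the Hodge--Tate decomposition
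\cite{Fontaine}; it lies in $\g\otimes\C_p$ by Sen's theorem \cite{Sen}, applied
to a finite extension of $\Q_p$ that contains $L$.
\end{itemize}

For odd $p$, call an operator on $V$ \emph{special} if its eigenvalues are
integral and their residues in $\bar\F_p$ are $\mu,-\mu,0,\dots,0$ with
$\mu\ne0$.

\begin{thm}
\label{irred}
In cases {\rm(A)} and {\rm(B)} the $\g$-module $V$ is absolutely simple, and the
$E_p$-span of $\g$ in $\End(V)$ contains a special operator.
\end{thm}

\begin{thm}
\label{ss}
Let $\ba$ be primitive. Suppose that either $p$ is odd and the conclusion of
Theorem \ref{irred} holds, or we are in case {\rm(C)}. Then
$[\g,\g]=\su\otimes\Q_p$.
\end{thm}

These theorems are proved in Sections \ref{CM} and \ref{lie} respectively.

\begin{proof}[Proof of Theorem \ref{main}]
We treat the center as in \cite{Centers}. The function $k\mapsto n_k-d/2$ is
odd, so the translates of $k\mapsto n_k$ span a space of functions on $G$ of
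dimension $1+\rho(\ba)$. Now $\mt$ is the smallest $\Q$-Lie subalgebra of
$\End_E(\H_1(J,\Q))$ whose complexification contains the Hodge projector, and
the $E$-trace of this projector in $E\otimes\C=\C^G$ is one of these translates.
Hence
$$\dim_{\Q}\Tr_E(\mt)=1+\rho(\ba).$$
If $\Hdg(J)=\U_{\ba}$, the left side is $1+\varphi(q)/2$, and so $\ba$ is
nondegenerate.

Let $\ba$ be primitive. By Theorems \ref{irred} and \ref{ss}, we have
$\su\otimes\Q_p\subset\g\subset\mt\otimes\Q_p$. Thus $\Hdg(J)\supset\SU_{\ba}$,
and $\su$ is the kernel of $\Tr_E$ on $\mt$. Therefore the center of $\Hdg(J)$
has dimension $\rho(\ba)$. Since $d\ge3$, the centralizer of $\su$ is $E$, which
gives $\End(J)=\Z[\zeta]$.

The space $\Tr_E(\g)\otimes\C_p$ contains the trace of $\f$. It is defined over
$\Q_p$ and $\Gal(E_p/\Q_p)=G$, so it contains all translates of $k\mapsto n_k$.
Comparing dimensions, we get $\g=\mt\otimes\Q_p$.

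Finally, a nondegenerate $\ba$ is primitive by Proposition \ref{fourier}. In
that case $\Hdg(J)$ has the same dimension as the connected group $\U_{\ba}$,
and so they coincide.
\end{proof}

\section{Properties of sums of fractional parts}
\label{frac}

\begin{prop}
\label{fourier}
Every nondegenerate $\ba$ is primitive. If all nonzero exponents are prime to
$p$, then $\ba$ is nondegenerate if and only if
$\psi(a_1)+\dots+\psi(a_n)+\psi(a_\infty)\ne0$ for all odd $\psi$, where
$\psi(0)=0$. In particular, $\ba$ is nondegenerate in case {\rm(C)}.
\end{prop}

\begin{proof}
If $\ba$ is nondegenerate and $n_{ck}=n_k$ for all $k$, then $\psi(c)=1$ for all
odd $\psi$. These generate the character group, so $c=1$. For $a\in G$ and odd
$\psi$ we have $\sum_k\psi(k)\{ka/q\}=\bar\psi(a)B_{1,\psi}$, and the
generalized Bernoulli number $B_{1,\psi}$ is nonzero because $q$ is a prime
power. This gives the criterion. In case (C) the sum is $n+\psi(-n)\neq0$.
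\end{proof}

\begin{prop}
\label{modd}
Let $\ba$ be primitive, and suppose that $p$ is odd or that we are in case
{\rm(C)}. If $c\in G$ and $n_{ck}\equiv n_k\bmod d$ for all $k$, then $c=1$. In
particular (take $c=-1$), some $n_k$ is different from $0$, $d/2$ and $d$.
\end{prop}

\begin{proof}
Let $\Sigma=\{k\in G\mid n_k=n_{-ck}=0\}$. If $n_k\ne n_{ck}$ then these numbers
are $0$ and $d$ in some order, so $k$ or $-k$ lies in $\Sigma$. Hence it
suffices to show that $\Sigma$ is empty. Suppose that $k\in\Sigma$. Then
$-k\notin\Sigma$.

Let $l\in G$ be a sum of $s$ elements of $\Sigma$, where $2(s-1)<d$. The
fractional part is subadditive, so $n_l\le s-1$ and $n_{-cl}\le s-1$. Since $d$
divides $n_l+n_{-cl}$, we get $l\in\Sigma$.

For odd $p$ take $s=2$. Then $2k\in\Sigma$, and by adding $k$ or $2k$ repeatedly
we see that $jk\in\Sigma$ for all $j>0$ prime to $p$. For $p=2$ and $n\ge7$ the
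same follows with $s=3$. In both cases $-k\in\Sigma$, a contradiction.

There remains the case $p=2$, $n=5$, where $d=4$ and $n_k=[5k/q]$. The elements
$c$ in question form a subgroup of the $2$-group $G$, so it is enough to exclude
involutions. If $q=4$ then $n_1=1$ and $n_{-1}=3$. If $q\ge8$, choose an odd $k$
with $3/10<k/q<2/5$. Then $n_k=1$, while $n_{ck}=3,4,0$ for
$c=-1,\ q/2+1,\ q/2-1$ respectively.
\end{proof}

\begin{rem}
\label{pairs}
Suppose that a set of at least $2m$ elements is divided into classes, each of
which misses at least $m$ elements. Then it contains $m$ disjoint pairs, each
consisting of elements of different classes. Indeed, choose $2m$ elements with
at most $m$ from each class, list them class by class, and pair the $i$th with
the $(i+m)$th.
\end{rem}

\section{Groups of pro-$p$ braids}
\label{braid}

Let $F$ be the free pro-$p$ group on $x_1,\dots,x_n$. Following Ihara
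\cite{Ihara}, consider the profinite group $\BB$ of automorphisms $\gamma$ of
$F$ such that
$$\gamma(x_1\cdots x_n)=x_1\cdots x_n,\qquad
\gamma(x_i)=w_ix_{\sigma(i)}w_i^{-1}$$
for some $w_i\in F$ and $\sigma\in\Sn$. The map $\gamma\mapsto\sigma$ is a
homomorphism, and the elements of its kernel are called \emph{pure}.

We recall the Gassner representation, cf. \cite{KMT}. Let
$\Lambda=\Z_p[[T_1,\dots,T_n]]$, $I=(T_1,\dots,T_n)$ and $t_i=1+T_i$. Let
$w\mapsto\bar w$ be the homomorphism $F\to\Lambda^*$ with $\bar x_i=t_i$. Put
$M=\bigoplus_i\Lambda e_i$, and let $\nabla:F\to M$ be the continuous map with
$\nabla x_i=e_i$ and $\nabla(ww')=\nabla w+\bar w\nabla w'$. The linear form
$\partial:M\to\Lambda$, $e_i\mapsto T_i$, satisfies $\partial\nabla w=\bar w-1$.

The group $\BB$ acts on $\Lambda$ by permuting the variables, and semilinearly
on $M$ by $\gamma(\nabla w)=\nabla(\gamma w)$. Explicitly,
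\begin{equation}
\label{action}
\gamma(e_i)=\bar w_ie_{\sigma(i)}-T_{\sigma(i)}\nabla w_i.
\end{equation}
This action commutes with $\partial$ and fixes
$z=\nabla(x_1\cdots x_n)=\sum_i t_1\cdots t_{i-1}e_i$.

For pure $\gamma$ write $\nabla w_i=\sum_jP_{ij}e_j$. Then
$$\gamma(e_i)-e_i=\sum_{j\ne i}P_{ij}(T_je_i-T_ie_j),$$
so the $P_{ij}$ with $i\ne j$ depend only on $\gamma$. Their constant terms
$l_{ij}(\gamma)\in\Z_p$ are additive in $\gamma$; they are the \emph{linking
numbers}. We call a pure $\gamma$ \emph{unlinked} if they all vanish. In that
case we multiply $w_i$ by a power of $x_i$ so that $\bar w_i=1$. Then
\begin{equation}
\label{rel}
\gamma(e_i)=e_i-T_i\sum_jP_{ij}e_j,\qquad \sum_jP_{ij}T_j=0,\qquad
\sum_it_1\cdots t_{i-1}T_iP_{ij}=0,
\end{equation}
where the last equality expresses $\gamma(z)=z$.

For $m\ge1$ let $\BB^m$ be the normal subgroup of pure elements that act
trivially on $M/(p,I^m)M$. Thus $\BB^1$ consists of all pure elements. Let
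$\LL_m$ be the $\F_p$-vector space whose basis consists of the monomials
$T^\beta u_iv_j$ with $|\beta|=m-1$ and $i\ne j$. The \emph{leading term} of
$\gamma\in\BB^m$ is
$$\sum_{i\ne j}P_{ij}u_iv_j \bmod (p,I^m)\ \in\LL_m.$$
It defines an injective homomorphism $\BB^m/\BB^{m+1}\to\LL_m$. By
\eqref{action}, conjugation in $\BB$ corresponds to the permutation of indices
in $\LL_m$. Note that a basis monomial of $\LL_m$ involves at most $m+1$
indices.

\begin{thm}
\label{milnor}
Let $p$ be odd and $n>4p$. Let $\Gamma\subset\BB$ be a closed subgroup whose
image in $\Sn$ contains $\An$. Then for any distinct indices
$b_1,\dots,b_4$, $c_1,c_1',\dots,c_{p-3},c_{p-3}'$ the group
$\Gamma\cap\BB^{p-1}$ contains an unlinked element with leading term
\begin{equation}
\label{poly}
\begin{vmatrix}
1&1&1&1\\
T_{b_1}&T_{b_2}&T_{b_3}&T_{b_4}\\
u_{b_1}&u_{b_2}&u_{b_3}&u_{b_4}\\
v_{b_1}&v_{b_2}&v_{b_3}&v_{b_4}
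\end{vmatrix}\cdot\prod_{s=1}^{p-3}(T_{c_s}-T_{c_s'}).
\end{equation}
\end{thm}

The proof rests on two lemmas, in which $p$ is odd. The first is a variant of
the obstruction by which Graff \cite{Graff} showed that homotopy braid groups
have no torsion. In the second we use the notation of \cite{James} for the
permutation modules $M^\mu$, Specht modules $S^\mu$ and simple modules $D^\mu$
over $\F_p$.

\begin{lem}
\label{nonsplit}
If $g\in\BB$ maps to a $p$-cycle, then $g^p\notin\BB^p$.
\end{lem}

\begin{lem}
\label{tree}
Let $N=2p-1$ and $\nu=(p-1,p-2,1,1)$. The $\ST_N$-module $S^\nu$ has a simple
head $D$, and the following hold.
\begin{itemize}
\item[(i)] $D$ is the only simple $\F_p[\ST_N]$-module with nonzero $\H^2$.
\item[(ii)] $D$ is not a composition factor of $M^\mu$ if $\mu_1\ge p$.
\item[(iii)] $D$ has multiplicity one in $M^\nu$ if $p\ge5$, and in
$\bigwedge^3\F_3^5$ if $p=3$.
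\end{itemize}
\end{lem}

\begin{proof}[Proof of Lemma \ref{nonsplit}]
Let $S$ be the support of the cycle. Set $p$, and $T_j$ and $e_j$ for
$j\notin S$, equal to zero. By \eqref{action}, $g$ acts on the resulting
quotients $\Lambda'$ and $M'$ of $\Lambda$ and $M$. Suppose that $g^p\in\BB^p$.
Then $g$ makes $M'/I^pM'$ a module over $\F_p[\Z/p\Z]$. This module is free,
because its $I$-adic graded pieces have bases $T^\beta e_i$ that are permuted
freely. So the invariant element $z$ is a norm: $z\equiv\sum_{j=0}^{p-1}g^jz'$.
Applying $\partial$, we obtain
$$\prod_{i\in S}(1+T_i)-1\equiv\sum_{j=0}^{p-1}g^j(\partial z')
\pmod{I^{p+1}\Lambda'}.$$
The coefficient of $\prod_{i\in S}T_i$ is $1$ on the left and $0$ on the right.
\end{proof}

\begin{proof}[Proof of Lemma \ref{tree}]
The principal block of $\ST_N$ has weight one and $p$-core $(p-1)$. Its
partitions are $\nu^0=(N)$ and $\nu^j=(p-1,p-j,1^j)$ for $1\le j\le p-1$, and
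its Brauer tree is the line $\nu^0-\nu^1-\dots-\nu^{p-1}$, with no exceptional
vertex \cite[Ch. 6]{JK}. The edges are $D_j=D^{\nu^j}$ for $0\le j\le p-2$. The
projective cover of $D_j$ has head and socle $D_j$ and middle layer
$D_{j-1}\oplus D_{j+1}$, where undefined terms are omitted
\cite[Ch. V]{Alperin}.

We have $\nu=\nu^2$. For $p\ge5$ this partition is $p$-regular, so $S^\nu$ has
simple head $D=D_2$, which occurs once in $M^\nu$ \cite[Sect. 12]{James}. For
$p=3$ it is the last vertex of the tree, so $S^\nu=D_1=D$. In that case the
constituents of $\bigwedge^3\Q^5$ correspond to $\nu$ and to $(3,1,1)$, and the
latter lies in another block. This proves (iii).

The first syzygy of the trivial module $D_0$ is uniserial, with factors $D_1$
and $D_0$. Hence the second syzygy is uniserial with head $D_2$ and socle $D_1$
if $p\ge5$, and equals $D_1$ if $p=3$. This proves (i).

Finally, by Young's rule, all ordinary constituents of $M^\mu$ have first row of
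length at least $\mu_1$. If $\mu_1\ge p$, the only one in the principal block is
the trivial one. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{milnor}]
Choose a set $\mathcal N$ of $N=2p-1$ indices that contains the $2p-2$ given
ones, and let $\ST_N$ be its symmetric group. As $n>4p$, there are $p+1$
disjoint transpositions supported outside $\mathcal N$. Let $Q$ be the group
they generate, and put
$$H=(\ST_N\times Q)\cap\An,\qquad Q_0=Q\cap\An.$$
Then $H/Q_0=\ST_N$. If $m\le p-1$, each basis monomial of $\LL_m$ is fixed by
one of the $p+1$ transpositions. So the sign character of $Q$ does not occur in
$\LL_m$, and $\LL_m^{Q_0}=\LL_m^{Q}$. Consequently the action of $H/Q_0$ on this
space is the natural action of $\ST_N$.

By compactness, there is a minimal closed subgroup $\Delta\subset\Gamma$ with
image $H$. Put $\Delta_1=\Delta\cap\BB^1$. We claim the following.

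\smallskip
\emph{Let $m\le p-1$, and let $\LL\neq0$ be the image of a continuous
$\Delta$-equivariant homomorphism $\Delta_1\to\LL_m$. Then $D$ is a composition
factor of the $\ST_N$-module $\LL^{Q_0}$, and $m=p-1$.}
\smallskip

Indeed, let $D'$ be a simple quotient of the $H$-module $\LL$. Then $\Delta$ has
a quotient that is an extension of $H$ by $D'$, and this extension does not
split, by the minimality of $\Delta$. Since $Q_0$ has order prime to $p$,
$$0\ne\H^2(H,D')=\H^2(\ST_N,(D')^{Q_0}).$$
Hence $Q_0$ acts trivially on $D'$, the module $D'$ is a quotient of
$\LL^{Q_0}$, and $D'=D$ by Lemma \ref{tree}(i). Next, $\LL_m$ is a direct sum of
modules $M^\mu$, one for each $\ST_N$-orbit of monomials. A monomial that
involves at most $p-1$ indices from $\mathcal N$ has $\mu_1\ge p$, so its orbit
does not contribute $D$. Other monomials exist only for $m=p-1$. They involve
$p$ distinct indices from $\mathcal N$ and form a single orbit, which spans
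$M^\nu$. This proves the claim.

If the linking numbers did not all vanish on $\Delta_1$, we could divide them by
a common power of $p$ and obtain a nonzero equivariant homomorphism
$\Delta_1\to\LL_1$. This contradicts the claim, so all elements of $\Delta_1$
are unlinked.

The group $H$ contains a $p$-cycle, so $\Delta_1\not\subset\BB^p$ by Lemma
\ref{nonsplit}. Apply the claim to the leading term map, for the largest $m$
with $\Delta_1\subset\BB^m$. We find that $m=p-1$ and that $D$ is a composition
factor of an $\ST_N$-submodule $\LL'\subset\LL_{p-1}$ that consists of leading
terms of elements of $\Delta_1$.

Up to sign, \eqref{poly} is a polytabloid in $S^\nu\subset M^\nu$. We check that
$D$ occurs only once in $\LL'+S^\nu$. For $p\ge5$ it occurs only once in
$\LL_{p-1}$. For $p=3$, the last two equalities in \eqref{rel} show that in an
element of $\LL'$ the coefficient of $T_ku_iv_j$ is an alternating function of
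the distinct indices $i,j,k$. The same holds in $S^\nu$. So the projection of
$\LL'+S^\nu$ to $M^\nu$ lies in $\bigwedge^3\F_3^5$, and Lemma \ref{tree}(iii)
applies again.

Thus $D$ does not occur in $(\LL'+S^\nu)/\LL'$. This is a quotient of $S^\nu$,
whose head is $D$, and therefore it is zero. Hence \eqref{poly} lies in $\LL'$.
\end{proof}

\section{Galois action on Tate modules}
\label{tate}

Let $\mathcal M$ be the maximal pro-$p$ extension of $\bar K(x)$ that is
unramified outside the $\alpha_i$ and $\infty$. Embed it in the field of Puiseux
series in $1/x$ over $\bar K$. By Riemann's existence theorem we may identify
$\Gal(\mathcal M/\bar K(x))$ with $F$ in such a way that $x_i$ generates an
inertia group over $\alpha_i$ and multiplies $(x-\alpha_i)^{1/q}$ by $\zeta$,
while $x_1\cdots x_n$ generates the inertia group of the chosen place over
$\infty$.

The absolute Galois group of $K(\mu_{p^\infty})$ acts on $\mathcal M$ through
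the Puiseux coefficients, and hence on $F$ by conjugation. This gives a
homomorphism to $\BB$ that lifts the action on the roots of $f$, see
\cite{Ihara}. Let $\Gamma$ be its image. Then $\Gamma$ maps onto a group
containing $\An$, and $\Gamma_1=\Gamma\cap\BB^1$ is the image of the absolute
Galois group of $L(\mu_{p^\infty})$.

Define $\chi:F\to\OO^*$ by $\chi(x_i)=\zeta^{a_i}$. The fixed field of
$F'=\ker\chi$ is $\bar K(C_{\ba})$, and the Tate module of $J(C_{\ba})$ is the
largest abelian quotient of $F'$ in which all inertia groups die. A
$1$-cocycle $v:F\to E_p(\chi)$ is given by an arbitrary vector
$(v_i)=(v(x_i))\in E_p^n$. The coboundaries are the multiples of
$$\theta=(\theta_i),\qquad\theta_i=\zeta^{a_i}-1\equiv a_i\lambda\pmod{\lambda^2}.$$
Restriction to $F'$ therefore identifies $V$ with $Z/E_p\theta$, where
$Z\subset E_p^n$ is defined by
$$v_i=0\ \text{ if }a_i=0,\qquad
\sum_i\zeta^{a_1+\dots+a_{i-1}}v_i=0\ \text{ if }a_\infty=0.$$
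We equip $V$ with the lattice that is the image of $Z\cap\OO^n$.

The function $y$ has Puiseux coefficients in $L$, so $\gamma\in\Gamma_1$ acts on
$V$ by $v\mapsto v\circ\gamma^{-1}$. By \eqref{action}, this action is trivial
modulo $\lambda$. If $\gamma$ is unlinked then \eqref{rel} gives
\begin{equation}
\label{var}
v\circ\gamma=v-\Theta P(\theta)v,\qquad
\Theta=\mathrm{diag}(\theta_1,\dots,\theta_n).
\end{equation}

The next lemma serves only for case (B). Kummer theory is used in a similar way
in \cite{Hoshi} and \cite{Garnek}.

\begin{lem}
\label{kummer}
There is a finite set $S_f$ of primes, containing the divisors of $n(n-1)$, with
the following property. If $p\notin S_f$, then every symmetric family
$(l_{ij})_{i\neq j}$ in $\F_p$ with $\sum_{i<j}l_{ij}=0$ is the family of
linking numbers modulo $p$ of an element of $\Gamma_1$.
\end{lem}

\begin{proof}
Let $\gamma$ be an element of the absolute Galois group of $L(\mu_{p^\infty})$.
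The automorphism $w_i^{-1}\gamma$ of $\mathcal M$ commutes with $x_i$. The
inertia group generated by $x_i$ is its own normalizer in $F$, so
$w_i^{-1}\gamma$ fixes the corresponding place. The series $(x-\alpha_j)^{1/p}$
is fixed by $\gamma$, and $w_i$ multiplies it by $\zeta^{l_{ij}q/p}$. Evaluating
it at that place, we see that $-l_{ij}\bmod p$ is the Kummer character of
$\alpha_i-\alpha_j$.

Put $L_0=\Q(\alpha_1,\dots,\alpha_n)$. The relations among the
$\alpha_i-\alpha_j$ in $L_0^*\otimes\Q$ form an $\An$-submodule of
$\Q^{\binom n2}$. The latter is the sum of three simple modules, of distinct
dimensions $1$, $n-1$ and $n(n-3)/2$.

If the relations contain the second module, then all ratios
$f'(\alpha_i)/f'(\alpha_j)$ are roots of unity, and so are fixed by $\An$. By
double transitivity all $f'(\alpha_i)$ are equal, which is impossible as
$\deg f'=n-1$. If the relations contain the third module, then for every
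cross-ratio $\tau$ of four roots both $\tau$ and $1-\tau$ are roots of unity, so
$\tau$ has order $6$. Then five of the roots are projectively equivalent to
$0,1,\infty,\tau,\tau^{-1}$. But $0,\infty,\tau,\tau^{-1}$ have cross-ratio
$\tau^2$, of order $3$. Hence every relation is a constant vector.

The group $L_0^*$ modulo torsion is free abelian, so the subgroup generated by
the $\alpha_i-\alpha_j$ has finite index in its saturation. Let $S_f$ consist of
the primes that divide this index, or $n(n-1)$, or the number of roots of unity
in $L_0$. Let $p\notin S_f$. An element of $L_0$ that becomes a $p$th power in
the abelian extension $L_0(\mu_{p^\infty})=L(\mu_{p^\infty})$ is already a $p$th
power in $L_0$, since $\mu_p\not\subset L_0$. So
$\prod_{i<j}(\alpha_i-\alpha_j)^{m_{ij}}$ can be a $p$th power there only if all
$m_{ij}$ are congruent modulo $p$. The lemma follows by Kummer duality.
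\end{proof}

Write $\bar\ba\in\F_p^n$ for the reduction of $\ba$, and $\one=(1,\dots,1)$. In
the rest of this section we are in one of two situations.
\begin{itemize}
\item[(A$'$)] $p$ is odd, $n>4p$ and $\ba$ is spread. We put $m=p-1$ and
$R=\F_p\bar\ba\oplus\F_p\one$.
\item[(B)] $p\notin S_f$, so that $p$ is odd. We put $m=2$ and $R=\F_p\bar\ba$.
\end{itemize}

\begin{lem}
\label{forms}
Every alternating $n\times n$ matrix $X$ over $\F_p$ with $XR=0$ is the
reduction modulo $\lambda$ of an integral matrix $\lambda^{1-m}P(\theta)$, where
$P$ belongs to an unlinked element of $\Gamma_1$.
\end{lem}

\begin{proof}
By \eqref{rel}, the matrices obtained in this way form an additive group.
Suppose that an unlinked $\gamma\in\BB^m$ has a leading term $X(T;u,v)$ with
$X(T;u,T)=0$. Then $P_{ii}\in(p,I^m)$ by \eqref{rel}. Since $\lambda^m$ divides
$p$, the matrix $\lambda^{1-m}P(\theta)$ is integral and reduces to the matrix
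of the bilinear form $X(\bar\ba;u,v)$.

In situation (A$'$) divide the indices into classes according to $a_i\bmod p$.
Fix $b_1$ in a largest class and $b_2$ in another class, and let $b_3,b_4$ be
any two further indices. The class of $b_1$ misses at least $p-3$ of the
remaining $n-4$ indices, and every other class misses at least $n/2-4\ge p-3$ of
them. By Remark \ref{pairs} we can choose the $c_s,c_s'$ so that the product in
\eqref{poly} is nonzero at $T=\bar\ba$. So Theorem \ref{milnor} gives the
determinant in \eqref{poly} at $T=\bar\ba$. The standard basis vectors with
indices other than $b_1,b_2$ form a basis of $\F_p^n/R$. As $b_3,b_4$ vary, the
determinants are nonzero multiples of the $2\times2$ minors of $(u,v)$ in this
basis. They span all alternating forms on $\F_p^n/R$.

In situation (B) let $\tau_{ij}$ be the endomorphism of $M$ that sends $e_i$ to
$T_je_i-T_ie_j$, sends $e_j$ to $T_ie_j-T_je_i$, and kills the other basis
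vectors. The sum $\tau=\sum_{i<j}\tau_{ij}$ commutes with every $\tau_{ij}$.
Lemma \ref{kummer} gives $\gamma_{ij}\in\Gamma_1$ that acts on $M/(p,I^2)M$ as
$1+\tau_{ij}-\binom n2^{-1}\tau$. For distinct $i,j,k$ the commutator of
$\gamma_{ij}$ and $\gamma_{jk}$ is unlinked, and acts on $M/(p,I^3)M$ as
$1+[\tau_{ij},\tau_{jk}]$. The bracket sends $e_i$ to $T_i(T_ke_j-T_je_k)$, and
similarly for the cyclic permutations of $i,j,k$. So the leading term is, up to
sign, the determinant with rows $T,u,v$ and columns $i,j,k$. At $T=\bar\ba$
these determinants span all alternating forms on $\F_p^n/R$.
\end{proof}

\begin{lem}
\label{special}
The $E_p$-span of $\g$ contains a special operator $Y$ that preserves the
lattice in $V$.
\end{lem}

\begin{proof}
Let $s\ge5$ be the number of exponents prime to $p$, counting $a_\infty$. The
quadratic form $\sum a_iu_i^2$ has rank $s-2$ on the hyperplane $\sum a_iu_i=0$
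of $\F_p^n$. In situation (A$'$) we also impose $\sum u_i=0$. This leaves the
rank unchanged if $p$ divides one of $a_1,\dots,a_n$. Otherwise $s\ge n>12$ and
the rank drops by at most $2$. So in all cases the annihilator of $R$ contains
column vectors $u,u'$ that span a nondegenerate plane. For
$X=u\,{}^t\!u'-u'\,{}^t\!u$ the eigenvalues of $\mathrm{diag}(\bar\ba)X$ are
$\mu,-\mu,0,\dots,0$, where $-\mu^2\neq0$ is the Gram determinant of $u,u'$.

Let $\gamma$ correspond to $X$ by Lemma \ref{forms}. By \eqref{rel}, the matrix
$\Theta P(\theta)$ kills $\theta$ and maps $E_p^n$ into $Z$. Hence \eqref{var}
induces on $V$ an operator $1+\epsilon Y_0$, where $\epsilon=\lambda^m$ and
$Y_0$ is integral and special.

If $|\epsilon|^{p-1}>|p|$, the $p$th power of this operator is
$1+\epsilon^pY_1$, where $Y_1\equiv Y_0^p\bmod\lambda$ is again special. We
repeat this step as long as possible. The equality $|\epsilon|^{p-1}=|p|$ never
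occurs, because $m$ is even and so is not a power of $p$. We thus reach an
element $1+\epsilon Y_j$ of the Galois image with $|\epsilon|^{p-1}<|p|$. Then
$Y=\epsilon^{-1}\log(1+\epsilon Y_j)$ is congruent to $Y_j$ modulo $\lambda$,
and has the required properties.
\end{proof}

\begin{prop}
\label{dich}
Either $V$ is absolutely simple under $\Gamma_1$ and under $\g$, or we are in
situation {\rm(A$'$)} and all of the following hold.
\begin{itemize}
\item[(i)] $a_1\cdots a_n\ne0$, and either $a_\infty\ne0$ or $p\mid n$.
\item[(ii)] $V$ has a unique $\Gamma_1$-stable line $W$. It is generated by a
cocycle $v\in\OO^n$ with $v\equiv\one\bmod\lambda$.
\item[(iii)] $J$ has a $\delta$-equivariant quotient $A$ over $L$ of dimension
$\varphi(q)/2$, and $W$ comes from $\H^1(A,E_p)$.
\end{itemize}
\end{prop}

\begin{proof}
The $\Gamma_1$-module $\bar V=V\otimes_{E_p}\bar\Q_p$ is semisimple, because
$L(\mu_{p^\infty})/L$ is Galois. Suppose that it is not simple. Let $W$ be any
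submodule of dimension $w$ with $0<w\le d/2$, and let
$\tilde W\subset Z\otimes\bar\Q_p$ be its preimage. Put
$B=\{i\le n\mid a_i\ne0\}$ and
$$U_0=\Big\{u\in\bar\Q_p^{\,B}\ \Big|\ \sum_{i\in B}u_iv_i/\theta_i=0
\text{ for all }v\in\tilde W\Big\}.$$
Let $U$ be spanned by $U_0$ and the vector
$u^0=(\zeta^{a_1+\dots+a_{i-1}}\theta_i)_i$. If $a_\infty=0$, then $\#B=d+2$ and
$u^0\in U_0$. Otherwise $\#B=d+1$ and $u^0\notin U_0$, as one sees by taking
$v=\theta$. In both cases $\dim U=d-w+1$. By \eqref{var} and \eqref{rel},
$${}^t\!u\,P(\theta)\,v=0\qquad(u\in U,\ v\in\tilde W)$$
for all unlinked elements of $\Gamma_1$.

Let $U_*$ and $W_*$ be the subspaces of $\bar\F_p^{\,B}\subset\bar\F_p^{\,n}$
formed by the reductions of the integral vectors of $U$ and $\tilde W$. They
have dimensions $d-w+1$ and $w+1$, and both contain $\bar\ba$. By Lemma
\ref{forms}, their images in $(\F_p^n/R)\otimes\bar\F_p$ are orthogonal for
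\emph{every} alternating form.

The image of $U_*$ has dimension at least $2$. Indeed, in situation (B), or if
$\#B<n$, this dimension is $d-w\ge2$. Otherwise $d\ge n-2>10$, and it is at
least $d-w-1$. Therefore the image of $W_*$ is zero. It follows that we are in
situation (A$'$), that $w=1$, and that $W_*=R\otimes\bar\F_p$ contains $\one$.
The equations of $Z$ now give (i).

Two stable lines would span a submodule of dimension $2\le d/2$, which we have
just excluded. So $W$ is unique and is defined over $E_p$, which proves (ii).
For the same reason its stable complement $W'$ is absolutely simple. Both $W$
and $W'$ are then stable under $\Gal(\bar K/L)$. By Faltings' theorem, the
centralizer of $E$ in $\End_L(J)\otimes\Q$ becomes $E_p\times E_p$ over $\Q_p$.
It is not a field, since $\dim W\ne\dim W'$. So it is $E\times E$, and one of
its idempotents gives (iii).

Now suppose that $\bar V$ is simple under $\Gamma_1$. Let $Y$ be as in Lemma
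\ref{special}, and let $\pi$ be its spectral projector for the eigenvalue with
residue $\mu$. Since this residue is simple, $\pi$ has rank one and is a
polynomial in $Y$ with integral coefficients. So $\pi$ vanishes on all isotypic
components of the $\g$-module $\bar V$ except one, say $V'$. The group
$\Gamma_1$ permutes these components. If $\gamma\in\Gamma_1$ moved $V'$, we
would have $\pi\gamma\pi=0$. But $\gamma\equiv1\bmod\lambda$, so that
$\pi\gamma\pi\equiv\pi\not\equiv0$. Hence $V'=\bar V$. Finally, its multiplicity
is one, because $\pi$ has rank one.
\end{proof}

\section{Factors of CM type}
\label{CM}

\begin{prop}
\label{noCM}
In situation {\rm(A$'$)} with $q=p$, the second alternative of Proposition
\ref{dich} does not occur.
\end{prop}

Suppose that it does. Since $\dim A=(p-1)/2$, we can fix $k$ with $0<k<p$ such
that $\zeta^k$ is not an eigenvalue of $\delta^*$ on $\Omega^1(A)$.

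Two of the $a_i$ are equal, so every rearrangement $\bb$ of $\ba$ is obtained by
an even permutation. Hence $(C_{\bb},\delta)$ is Galois conjugate to
$(C_{\ba},\delta)$ over $K$. So $J_{\bb}$ has a quotient $A_{\bb}$ over $L$ of
dimension $(p-1)/2$, and \emph{the same} $\zeta^k$ is missing from
$\Omega^1(A_{\bb})$. By Proposition \ref{dich} applied to $\bb$, the line that
comes from $A_{\bb}$ is generated by a cocycle congruent to $\one$.

We extend scalars to $\bar\Q_p$. Among the closed discs in $\bar\Q_p$ that
contain at least $p$ roots of $f$, choose one of the smallest radius, say
$|x-\alpha|\le|\varrho|$. Put $t=(x-\alpha)/\varrho$. Let
$\RR\subset\bar\Q_p(t)$ be the ring of the Gauss valuation, and
$\kappa=\bar\F_p(t)$ its residue field. A constant multiple of $x-\alpha_i$
reduces to a polynomial $\ell_i\in\kappa$, which is monic and linear if
$\alpha_i$ is in the disc, and is $1$ otherwise. Put
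$$\bar f=\prod_i\ell_i,\qquad \Phi_{\bb}=\prod_i\ell_i^{b_i}.$$
By the minimality of the disc, no linear polynomial occurs more than $p-1$ times
among the $\ell_i$. In particular, $\dd\bar f\ne0$.

\begin{lem}
\label{exact}
If $\Phi_{\bb}\notin\kappa^p$, then the form $\Phi_{\bb}^{-k}\,\dd\bar f/\bar f$
is exact.
\end{lem}

We postpone the proof of the lemma.

\begin{proof}[Proof of Proposition \ref{noCM}]
We choose $p$ disjoint pairs of indices $(i_s,j_s)$ with
$\ell_{i_s}\ne\ell_{j_s}$, and divide them into two nonempty groups, so that no
linear polynomial occurs in both groups.

If at least $p$ roots lie outside the disc, pair $p$ roots inside it with $p$
roots outside it. The first group consists of the pairs with
$\ell_{i_s}=\ell_{i_1}$. Otherwise all fibers of the map $i\mapsto\ell_i$ have
at most $p-1$ elements. In that case the first group consists of one pair. After
removing the two fibers that meet it, more than $2p$ indices remain, and Remark
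\ref{pairs} provides the other $p-1$ pairs.

Since $\ba$ is spread, Remark \ref{pairs} also gives a rearrangement $\bb$ with
$b_{i_s}\ne b_{j_s}$ for all $s$. Interchanging these two exponents multiplies
$\Phi_{\bb}^{-k}$ by
$$h_s=(\ell_{i_s}/\ell_{j_s})^{k(b_{i_s}-b_{j_s})}\notin\kappa^p.$$
Let $U'$ be the $\kappa^p$-span of the products $\prod_{s\in S}h_s$, where $S$
runs through the subsets of the first group. Define $U''$ in the same way for
the second group. Each $h_s$ generates the extension $\kappa/\kappa^p$ of degree
$p$, so $U+h_sU\ne U$ for every $\kappa^p$-subspace $U\ne0,\kappa$. Each group
has at most $p-1$ members, and together they have $p$. Therefore
$$\dim U'+\dim U''\ge p+2.$$

The $\kappa^p$-vector space $\Omega^1_\kappa/\dd\kappa$ has dimension one, and
the pairing
$$\kappa\times\kappa\to\Omega^1_\kappa/\dd\kappa,\qquad
(h',h'')\mapsto h'h''\Phi_{\bb}^{-k}\,\dd\bar f/\bar f$$
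is nondegenerate. So its restriction to $U'\times U''$ has rank at least $2$.

On the other hand, choose bases of $U'$ and $U''$ among the products above. For
basis elements $h',h''$ we have $h'h''\Phi_{\bb}^{-k}=\Phi_{\bb'}^{-k}$, where
$\bb'$ is a rearrangement of $\ba$. By Lemma \ref{exact}, their pairing vanishes
unless this function is a $p$th power. Since $h'$ and $h''$ involve disjoint
sets of linear polynomials, that condition determines both of them modulo $p$th
powers. So the matrix of the pairing has at most one nonzero entry, a
contradiction.
\end{proof}

The proof of the lemma uses the description of the Hodge--Tate map by
logarithmic derivatives, which goes back to Coleman \cite{Coleman}.

\begin{proof}[Proof of Lemma \ref{exact}]
We drop the subscript $\bb$, and write $\beta:C\to A$ for the composition of an
Abel--Jacobi map with the quotient map.

{\sl Step 1.} Since $F$ is free, the cocycle $v\equiv\one$ lifts to a cocycle
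with values in $\Z_p[F/F']$. By Shapiro's lemma this is a class
$\xi\in\H^1(F',\Z_p)$. Its corestriction to $F$ is obtained by applying the
augmentation, so it takes the value $1$ modulo $p$ on each $x_i$. Thus modulo
$p$ the corestriction is the Kummer class of $f$.

The projection of $\xi$ to the $\zeta^{-1}$-eigenspace of $\delta^*$ is
proportional to $v$, and so comes from $A$. Applying $\Gal(E_p/\Q_p)$, we get
the same for all eigenvalues other than $1$. Hence
$$p^s(\delta^*-1)\xi=\beta^*\xi_A$$
for some $s\ge0$ and $\xi_A\in\H^1(A,\Z_p)$. Put $N=p^{s+1}$, and identify
$\Z/N\Z$ with $\mu_N$ compatibly with $\zeta$. Then $\xi\bmod N$ is the Kummer
class of a function $g\in\bar\Q_p(C)^*$ whose norm to $\bar\Q_p(t)$ is $f$ times
a $p$th power.

{\sl Step 2.} Rescale $y$ so that $y^p=\tilde\Phi(t)$ is a unit of $\RR$ with
reduction $\Phi$. As $\Phi\notin\kappa^p$, the ring
$\RR'=\bigoplus_{j=0}^{p-1}\RR y^j$ is the unique valuation ring of
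$\bar\Q_p(C)$ over $\RR$, and its residue field is $\kappa^{1/p}$. After
multiplying $g$ by a constant, we may assume that it is a unit of $\RR'$. Since
$\delta$ acts trivially on the residue field, the norm of $g$ reduces to
$\bar g^p$. So $\bar g^p\in\bar f\cdot\kappa^{*p}$.

The derivation $\DD=y\,\dd/\dd y$ commutes with $\delta^*$. It preserves $\RR'$,
because $\DD t=p\tilde\Phi/\tilde\Phi'$ and $\tilde\Phi'$ is a unit. Write
$$\DD g/g=\sum_{j=0}^{p-1}c_jy^j,\qquad c_j\in\RR.$$
The Frobenius isomorphism $\kappa^{1/p}\to\kappa$ carries $\bar y$ to $\Phi$,
and the reduction of $\DD$ to $\Phi\,\dd/\dd\Phi$. Therefore
\begin{equation}
\label{expansion}
\frac{\dd\bar f}{\bar f}=\sum_{j=0}^{p-1}\bar c_j^{\,p}\,\Phi^j\,
\frac{\dd\Phi}{\Phi}.
\end{equation}
If $\bar c_k=0$, then each term on the right becomes exact after multiplication
by $\Phi^{-k}$, and the lemma follows.

{\sl Step 3.} The abelian variety $A$ has complex multiplication by $E$. So it
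extends to an abelian scheme $\mathcal A$ over the integers of a finite
extension of $\Q_p$ \cite{ST}. The class $\xi_A\bmod N$ is given by a line
bundle with trivial $N$th power, which extends to $\mathcal A$ after enlarging
the field. Hence this class is represented by units $G_\iota$ on the members of
an open covering of $\mathcal A$, whose ratios are $N$th powers of units. Modulo
$N$ the forms $\dd G_\iota/G_\iota$ glue together. The result is the reduction
of an invariant form $\omega$ on $\mathcal A$.

By properness, $\beta$ extends to a morphism $\mathrm{Spec}\,\RR'\to\mathcal A$,
which lands in one member of the covering. By Step 1, the pullback of the
corresponding $G_\iota$ is $(\delta^*g/g)^{p^s}h^N$ for some function $h$, which
is necessarily a unit of $\RR'$. Taking logarithmic derivatives, we obtain
$$p^s\sum_j(\zeta^j-1)c_jy^j\equiv\langle\beta^*\omega,\DD\rangle\pmod{N\RR'}.$$
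By the choice of $k$, the right side has no term in $y^k$. So
$(\zeta^k-1)c_k\in p\RR$. Since $p\ge3$, this gives $\bar c_k=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{irred}]
Lemma \ref{special} provides the special operator. The second alternative of
Proposition \ref{dich} does not occur in case (B). In case (A) it is excluded by
its part (i) if $q\ne p$, and by Proposition \ref{noCM} if $q=p$.
\end{proof}

\section{Semisimple components of the Lie algebras}
\label{lie}

We need the following part of the classification in \cite[Sect. 3]{Serre}.

\begin{lem}
\label{minuscule}
Let $\h$ be a simple Lie algebra over an algebraically closed field of
characteristic zero, and $W$ a simple $\h$-module. Suppose that a semisimple
element of $\h$ has exactly two eigenvalues on $W$, and that their
multiplicities are different. Then $\h=\sL(U)$ and $W=\bigwedge^jU$ for some
vector space $U$ and some $j$, and $W$ is not self-dual.
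\end{lem}

Indeed, the other modules in that classification are the standard modules of
symplectic and even orthogonal algebras and the spin and half-spin modules. For
these, as for any self-dual module, the two multiplicities are equal.

\begin{proof}[Proof of Theorem \ref{ss}]
By Proposition \ref{modd} we can fix $k$ with $n_k\ne0,d/2,d$. Put
$\mathfrak s=[\g,\g]\otimes\C_p$, and let $\h=\h_1\oplus\dots\oplus\h_t$ be the
decomposition into simple ideals of the image of $\mathfrak s$ in $\End(V_k)$.

{\sl Step 1.} We show that the center of $\g$ acts on $V_k$ by scalars, and that
$$V_k=U_0\otimes U_1\otimes\dots\otimes U_t,$$
where $\h$ acts trivially on $U_0$, each $U_i$ with $i\geq1$ is a simple
$\h_i$-module, and
\begin{equation}
\label{small}
d/\dim U_i\le2\quad\text{whenever }\dim U_i>1.
\end{equation}

Suppose first that $V$ is absolutely simple and that $Y$ is a special operator
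in the span of $\g$. Then the decomposition holds with $\dim U_0=1$, and $Y$ is
a sum of operators $Y_i$ that act on the separate factors. The residue $\mu$ is
simple, so for each $i\ge1$ the operator $Y_i$ has two eigenvalues whose
difference is a unit. These give $d/\dim U_i$ disjoint pairs of eigenvalues of
$Y$, each of which contains a unit. This proves \eqref{small}.

In case (C) the variety $J$ is defined over $K$, so all of $\Gamma$ acts on $V$
and normalizes $\g$. By \eqref{action}, the reduction of $V$ modulo $\lambda$ is
the module $\F_p^n/\F_p\one$, on which $\Gamma$ permutes the coordinates. As in
Zarhin's work \cite{ZarhinM}, we use that this module is absolutely simple under
$\An$ when $p\nmid n$ \cite{Mortimer}.

Let $\Delta\subset\Gamma$ be a minimal closed subgroup with image $\An$. It acts
irreducibly on $V_k$. By minimality, it is topologically perfect and has no
proper closed subgroup of index less than $n$. Since $d=n-1$, it preserves each
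isotypic component of the $\g$-module $V_k$, so there is only one. It also
preserves each $\h_i$, and acts on it by inner automorphisms. This gives the
decomposition, and shows that every $g\in\Delta$ acts as a tensor product
$g_0\otimes\dots\otimes g_t$.

The kernel of $\Delta\to\An$ is a pro-$p$ group. So we can take $g\in\Delta$ of
order $2$ over a double transposition if $p$ is odd, and of order $3$ over a
$3$-cycle if $p=2$. Exactly two eigenvalues of $g$ differ from $1$. By
minimality, the conjugates of $g$ generate $\Delta$ topologically. Hence, by
irreducibility, $g_i$ is not a scalar if $\dim U_i>1$. Pairing eigenvalues as
above, we get \eqref{small}.

{\sl Step 2.} By \eqref{small}, either only one $U_i$ has dimension greater than
$1$, or $V_k$ is a tensor product of two planes. In the latter case $\f$, having
only two eigenvalues, acts as a scalar on one of the planes. Then $n_k$ is $0$,
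$2$ or $4$, contrary to the choice of $k$. Also $V_k\ne U_0$, because $\f$ is
not a scalar. So $\h$ is simple and $V_k$ is a simple $\h$-module.

The operator $\f-n_k/d$ lies in $\h$. By Lemma \ref{minuscule}, $\h=\sL(U)$ and
$V_k=\bigwedge^jU$. Up to a scalar, $Y$ (respectively, $g$) is induced by an
operator on $U$ that has two eigenvalues differing by a unit (respectively, two
distinct eigenvalues). Pairing eigenvalues once more, we get
$\binom{\dim U-2}{j-1}\le2$. The case $\dim U=4$, $j=2$ is self-dual, so $j=1$
or $j=\dim U-1$. Hence $\h=\sL(V_k)$.

{\sl Step 3.} We finish with Goursat's argument, as in \cite{XZ,Xue}. By Step 2,
the $E_p$-span of $[\g,\g]$ is $\sL(V)$. So $\mathfrak s$ maps onto $\sL(V_l)$
for every $l\in G$.

Suppose that the maps for $l$ and $l'$ have the same kernel. Then the
$\mathfrak s$-module $V_l$ is isomorphic to $V_{l'}$ or to its dual, which the
polarization identifies with $V_{-l'}$. Thus $V_{cl}\cong V_l$ for one of
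$c=\pm l'/l$. Conjugating over $\Q_p$, we get $V_{cl}\cong V_l$ for all
$l\in G$.

The component of $\f$ in $\mathfrak s$ acts on $V_l$ as $\f-n_l/d$, and the
eigenvalues of this operator are congruent to $-n_l/d$ modulo $\Z$. Therefore
$n_{cl}\equiv n_l\bmod d$ for all $l$, and $c=1$ by Proposition \ref{modd}.

So $\mathfrak s$ has at least $\varphi(q)/2$ distinct simple ideals of dimension
$d^2-1$. Since $[\g,\g]\subset\su\otimes\Q_p$ and
$\dim\su=\frac12\varphi(q)(d^2-1)$, the two algebras coincide.
\end{proof}

\end{document}
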